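\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\e}{\mathbf e}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\w}{\operatorname{w}}
\newcommand{\latt}[1]{{\langle{#1}\rangle}}

\begin{document}

\title{Free algebras of weak Jacobi forms: a Chevalley theorem for Jacobi groups}
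\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider weak Jacobi forms on a Jacobi group $\Gamma\ltimes K$, where $\Gamma$ has finite index in $\SL_2(\ZZ)$ and $K$ is a crystallographic extension of an integral Heisenberg group. We prove a necessary and sufficient criterion for these forms to make up a free algebra. It requires no construction of generators. We deduce that the algebra becomes free after moving the origin to a suitable torsion point if and only if $K$ is an irreducible reflection group. In contrast to K. Wirthm\"uller's theorem, there is no exception for $E_8$. For $E_8$ a point of order two suffices, and we obtain a free algebra on $\Gamma_0(2)$. We also classify the free algebras attached to groups centered at the origin, for all period lattices and characters.
\end{abstract}

\maketitle

\section{Introduction}
A finite linear group has a polynomial ring of invariants exactly when it is generated by reflections. The analogue for theta functions with a fixed modulus $\tau$ is due to E. Looijenga \cite{Loo76}, V. Kac and D. Peterson \cite{KP84}, J. Bernstein and O. Schwarzman \cite{BS06}, and in full generality to E. Rains \cite{Rai23}. When $\tau$ varies, the natural invariants are the weak Jacobi forms of M. Eichler and D. Zagier \cite{EZ85}, and the picture is less complete. K. Wirthm\"uller \cite{Wir92} showed that the Weyl invariant weak Jacobi forms of an irreducible root system $R\neq E_8$ form a polynomial algebra over the ring of modular forms. H. Wang \cite{Wan20} found a sufficient criterion for freeness in terms of a Jacobian, reproved this theorem with it, and asked for further free algebras. To apply his criterion one must first construct the generators. For $E_8$ the algebra is not free \cite{Wan18}. It was described by K. Sun and H. Wang \cite{SW21}, and K. Sakai \cite{Sak24} identified it with the ring of joint covariants of a binary quartic and a binary sextic.

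In this paper we study freeness for arbitrary Jacobi groups $\Gamma\ltimes K$. The period lattice need not have the form $L\tau+L$, characters are allowed, and the finite part of $K$ need not fix the origin. The last point matters because weakness is a condition at the origin. Translating $K$ by a torsion point does not change the theta functions for a given $\tau$, but it does change the weak Jacobi forms. We prove four results.

The first is a criterion (Theorem \ref{th:criterion}). We show that H. Wang's Jacobian condition is necessary as well as sufficient for every Jacobi group, and that it is equivalent to a condition in which no Jacobi form has to be found. The new condition involves only the leading $q$-coefficients of theta series at one cusp and an identity between rational numbers. It shows in particular that freeness does not depend on $\Gamma$.

The second is a Chevalley theorem without exceptions (Theorem \ref{th:Chevalley}): \emph{some translate of $K$ has a free algebra of weak Jacobi forms if and only if $K$ is irreducible and generated by reflections.}

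The third concerns groups centered at the origin (Theorem \ref{th:centered}). Up to equivalence, the free algebras are those of K. Wirthm\"uller and three further infinite series. Exactly three centered irreducible reflection groups fail, namely $E_8$ and twisted forms of $F_4$ and $G_2$.

The fourth supplies an $E_8$ case of K. Wirthm\"uller's theorem at level two (Theorem \ref{th:E8}). Let $2v\in E_8$ have norm $4$. The $W(E_8)$-invariant Jacobi forms $\varphi$ on $\Gamma_0(2)$ for which $\varphi(\tau,z+v)$ is weak form a free algebra over $M_*(\Gamma_0(2))$, with generators of weights and indices
$$
(0,1),\ (-2,2),\ (-4,2),\ (-6,3),\ (-8,3),\ (-8,4),\ (-10,4),\ (-12,5),\ (-14,6).
$$

Several ideas come from earlier work. The necessity of a Jacobian condition was proved for orthogonal modular forms in \cite{Wan21}. The use of Taylor coefficients goes back to \cite{EZ85}. The number $\delta_t$ below comes from the formula for the sum of the generator weights of a module of vector-valued modular forms (see \cite{Gan14}), which J. Li, H. Wang and B. Zhang \cite{LWZ26} applied to Jacobi forms of fixed index. The torsion point in the second result is modelled on K. Saito's Coxeter transformation \cite{Sai85}. I. Satake \cite{Sat20} used Taylor expansions at such points to normalize basic invariants over the ring of holomorphic functions on $\HH$. What we add there is the control at all cusps, which freeness over modular forms requires.

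We set up the notation in \S\ref{sec:groups} and prove the criterion in \S\ref{sec:criterion}. The Chevalley theorem is proved in \S\ref{sec:Chevalley}. Centered groups are treated in \S\ref{sec:centered}, and $E_8$ in \S\ref{sec:E8}.

\section{Jacobi groups and their invariants}\label{sec:groups}
Let $V$ be a rational vector space of dimension $l\geq1$ with a positive definite rational bilinear form $\latt{\cdot,\cdot}$. On $\HH\times V_\CC\times\CC$ we use coordinates $(\tau,z,\omega)$, and we put $\e(x)=e^{2\pi ix}$, $q=\e(\tau)$, $w=\e(\omega)$. The group $\Orth(V)$ acts on $z$. For $x,y\in V$, $\kappa\in\QQ$ and $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\ZZ)$ we define
\begin{align*}
T(x,y,\kappa)(\tau,z,\omega)&=\left(\tau,\ z+x\tau+y,\ \omega+\tfrac12\latt{x,x}\tau+\latt{x,z}+\tfrac12\latt{x,y}+\kappa\right),\\
\gamma(\tau,z,\omega)&=\left(\frac{a\tau+b}{c\tau+d},\ \frac{z}{c\tau+d},\ \omega-\frac{c\latt{z,z}}{2(c\tau+d)}\right).
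\end{align*}
These maps satisfy
\begin{equation}\label{eq:law}
\begin{split}
T(x,y,\kappa)T(x',y',\kappa')&=T\left(x+x',y+y',\kappa+\kappa'+\tfrac12\latt{x,y'}-\tfrac12\latt{x',y}\right),\\
\gamma^{-1}T(x,y,\kappa)\gamma&=T(ax+cy,bx+dy,\kappa).
\end{split}
\end{equation}
For an even lattice $L\subset V$ of rank $l$, the Heisenberg group $H(L)$ consists of the $T(x,y,\kappa)$ with $x,y\in L$ and $\kappa+\frac12\latt{x,y}\in\ZZ$.

\begin{definition}
A \emph{crystallographic group} is a group $K$ of maps $T(x,y,\kappa)g$, $g\in\Orth(V)$, which contains some $H(L)$ with finite index, and which contains $T(0,0,\kappa)$ only for $\kappa\in\ZZ$. A \emph{Jacobi group} is a group $\Gamma\ltimes K$, where $\Gamma\subset\SL_2(\ZZ)$ has finite index and normalizes $K$.
\end{definition}

The condition on $\kappa$ is a normalization, achieved by rescaling $\omega$ and the form. By \eqref{eq:law}, every $K$ is normalized by a principal congruence subgroup. The linear parts $g$ form a finite group $G$, and $K$ is \emph{irreducible} if $G$ acts irreducibly on $V_\CC$. A \emph{reflection} is an element whose fixed locus, its \emph{mirror}, is a hypersurface. The reflections are the maps $T(a\alpha,b\alpha,0)\sigma_\alpha$, where $0\neq\alpha\in V$ and $\sigma_\alpha$ is the orthogonal reflection. The mirror is $\latt{\alpha^\vee,z}=a\tau+b$, with $\alpha^\vee=2\alpha/\latt{\alpha,\alpha}$. We call $K$ a \emph{reflection group} if it is generated by reflections. We put $K^\gamma=\gamma^{-1}K\gamma$. The \emph{translate} of $K$ by a torsion point $P=x\tau+y$, $x,y\in V$, is the crystallographic group
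$$
K^P=T(x,y,0)^{-1}K\,T(x,y,0).
$$

A function has \emph{index} $t$ if it is $w^t$ times a function of $(\tau,z)$. We write $\varphi|_k\gamma=(c\tau+d)^{-k}\varphi\circ\gamma$.

\begin{definition}
A \emph{weak Jacobi form} of weight $k\in\ZZ$ and index $t\in\ZZ$ on $\Gamma\ltimes K$ is a holomorphic $K$-invariant function $\varphi$ of index $t$ such that $\varphi|_k\gamma=\varphi$ for $\gamma\in\Gamma$, and such that for every $\gamma\in\SL_2(\ZZ)$ the expansion $\varphi|_k\gamma=\sum_{n\in\QQ}f_n(z,\omega)q^n$ has only terms with $n\geq0$. We call $f_0$ the \emph{$q^0$-term at $\gamma$}. These forms span a bigraded algebra $J^{\w}_{*,*}(\Gamma,K)$. It is \emph{free} if it is generated over $M_*(\Gamma)$ by algebraically independent weak Jacobi forms.
\end{definition}

For $K=G\ltimes H(L)$ and $\Gamma=\SL_2(\ZZ)$ this is the algebra $J^{\w,G}_{*,L,*}$ of \cite{Wan20}. As usual, forms of negative index vanish, and forms of index $0$ are modular forms.

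The \emph{Jacobian} $J(\phi_0,\dots,\phi_l)$ of $l+1$ functions is their Jacobian determinant with respect to $(\omega,z)$. Up to a constant it is the operator of \cite{Wan20}. The maps $T(x,y,\kappa)g$ and $\gamma$ have Jacobians $\det g$ and $(c\tau+d)^{-l}$. Hence the Jacobian of weak Jacobi forms of weights $k_j$ and indices $m_j$ is a weak Jacobi form of weight $l+\sum k_j$ and index $\sum m_j$ with the character $\det$ of $K$. It vanishes on all mirrors of $K$.

For a non-zero function $f$ of index $t$, let $\nu(f)$ be its order of vanishing along $z=0$. Its \emph{initial term} is the part of degree $\nu(f)$ of its Taylor series in $z$, including the factor $w^t$. For a finite dimensional space $A$ of functions of $(z,\omega)$ of index $t$, let $\gr A$ be the span of the initial terms. Then $\dim\gr A=\dim A$. For an algebra graded by the index we apply $\gr$ to each piece.

Put $\varphi^\natural=\exp(\pi^2tE_2(\tau)\latt{z,z}/6)\varphi$. This function has the same initial term as $\varphi$. By the transformation law of $E_2$, a Taylor coefficient of degree $d$ of $(\varphi|_k\gamma)^\natural$ is obtained from that of $\varphi^\natural$ by applying $|_{k+d}\gamma$. For a weak Jacobi form of weight $k$ these coefficients therefore lie in $M_{k+d}(\Gamma)$, and so
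\begin{equation}\label{eq:order}
\nu(\varphi)\geq-k.
\end{equation}
We call $\varphi$ \emph{sharp} if equality holds. The initial term of a sharp form has constant coefficients. It is thus also the initial term of $\varphi(\tau,\cdot)$ for every $\tau$, and of the $q^0$-term at every $\gamma$.

We next recall theta series. Let $\cA_\tau=\bigoplus_{t\geq0}\cA_{\tau,t}$ be the algebra spanned by the $K$-invariant holomorphic functions of integral index on $\{\tau\}\times V_\CC\times\CC$. For $\ell\in V$ and $t\geq1$ put $\chi_{\ell,t}=q^{\latt{\ell,\ell}/2t}\e(\latt{\ell,z})w^t$. Then
\begin{equation}\label{eq:chi}
\chi_{\ell,t}\circ T(x,y,\kappa)=\e\left(\latt{\ell,y}+\tfrac t2\latt{x,y}+t\kappa\right)\chi_{\ell+tx,t},\qquad \chi_{\ell,t}\circ g=\chi_{g^{-1}\ell,t}.
\end{equation}
Let $\Theta_t(K)$ be the space of $K$-invariant series $\sum c_\ell\chi_{\ell,t}$ with constant coefficients. The factors in \eqref{eq:chi} do not involve $\tau$, so restriction gives an isomorphism $\Theta_t(K)\cong\cA_{\tau,t}$ for every $\tau$. We write $r_t=\dim\cA_{\tau,t}$. By the theta transformation formula, $|_{l/2}\gamma$ maps $\Theta_t(K)$ onto $\Theta_t(K^\gamma)$, and the resulting action of the metaplectic group on $\Theta_t(H(L))$ has finite image.

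A non-zero $q$-series has the form $F=q^{n(F)}(f+o(1))$ as $\operatorname{Im}\tau\to\infty$, with $f\neq0$. We call $f$ its \emph{leading coefficient}. Let $U_t(K)$ be the span of the leading coefficients of the elements of $\Theta_t(K)$. It consists of finite sums of exponentials. Choose a basis $\theta_1,\dots,\theta_{r_t}$ of $\Theta_t(K)$ adapted to the filtration by $n$. Leading coefficients belonging to different values of $n$ involve different vectors $\ell$. Hence the leading coefficients of the $\theta_b$ form a basis of $U_t(K)$. We put
$$
o_t(K)=\sum_b n(\theta_b),\qquad U(K)=\CC\oplus\bigoplus_{t\geq1}U_t(K).
$$

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item The space $U(K)$ is an algebra, and the $q^0$-term at $\gamma$ of a weak Jacobi form lies in $U(K^\gamma)$.
\item The restriction $J^{\w}_{*,*}(\Gamma,K)\to\cA_\tau$ is surjective for every $\tau$.
\end{enumerate}
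\end{lemma}

\begin{proof}
(1) A $K$-invariant holomorphic function of index $t\geq 1$ can be written as $\sum h_b(\tau)q^{-n(\theta_b)}\theta_b$. Suppose it converges as $\operatorname{Im}\tau\to\infty$. The limits of the $q^{-n(\theta_b)}\theta_b$ are linearly independent, so each $h_b$ converges, and the limit lies in $U_t(K)$. We apply this to $q^{-n(\theta)-n(\theta')}\theta\theta'$, and to $\varphi|_k\gamma$ with $K^\gamma$ in place of $K$.

(2) Let $\theta\in\Theta_t(K)$. Then $\eta^l\theta$ is a weak Jacobi form of weight $l$ for a torsion-free subgroup $\Gamma'\subset\Gamma$ of finite index. The ring $M_*(\Gamma')$ separates the points of $\Gamma'\backslash(\HH\times\CC^*)$, and $\Gamma$ acts freely on $\HH\times\CC^*$. So the ring homomorphisms $h\mapsto(h|\gamma)(\tau)$, $\gamma\in\Gamma'\backslash\Gamma$, are distinct, hence linearly independent. Choose a possibly inhomogeneous $h$ on which they take the value $1$ for the trivial coset and $0$ otherwise. Then $\sum_\gamma(h\eta^l\theta)|\gamma$ lies in $J^{\w}_{*,*}(\Gamma,K)$ and restricts to $\eta(\tau)^l\theta(\tau,\cdot)$.
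\end{proof}

The following is the known Chevalley theorem for fixed $\tau$.

\begin{proposition}\label{prop:fixed}
The algebra $\cA_\tau$ is a polynomial algebra if and only if $K$ is an irreducible reflection group. In that case it has $l+1$ homogeneous generators, and their Jacobian vanishes exactly on the mirrors, with multiplicity one.
\end{proposition}

\begin{proof}
For the sufficiency see \cite{Loo76,KP84,BS06}. In the form stated it is a case of the second main theorem of \cite[\S2.1]{Rai23} (see also Remark \ref{rem:fixed}). We recall the argument for the rest, following \cite{BS06}.

Shrinking $L$, we may assume that $H(L)$ is normal in $K$. Then $(V_\CC\times\CC)/H(L)$ is the punctured affine cone over the polarized abelian variety $V_\CC/(L\tau+L)$. Hence $(V_\CC\times\CC)/K$ is $\operatorname{Spec}\cA_\tau$ without its vertex. If $\cA_\tau$ is polynomial, the generators identify this quotient with $\CC^{l+1}\setminus\{0\}$. This space is smooth, so all stabilizers are generated by reflections by the Shephard--Todd theorem. The reflections have order two, which gives the claim on the Jacobian. Let $K_1$ be the subgroup generated by all reflections. Then $K/K_1$ acts freely on the connected space $(V_\CC\times\CC)/K_1$ with simply connected quotient, so $K=K_1$. Finally, $\operatorname{Proj}\cA_\tau$ is a weighted projective space and has second Betti number $1$. Its second cohomology is $(\wedge^2(V\oplus V))^G\supset(V\otimes V)^G$. Thus $G$ is irreducible.
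\end{proof}

From now on $N$ denotes the number of mirrors of $K$ containing $z=0$. It is the same for all $K^\gamma$.

\begin{lemma}\label{lem:Hurwitz}
Let $F$ be a holomorphic $q$-series of some index, with leading coefficient $f$. Suppose that for each $\tau$ the function $F(\tau,\cdot)$ is either zero or vanishes exactly on the mirrors of $K$, with multiplicity one. Then $\nu(f)=N$.
\end{lemma}

\begin{proof}
The mirrors have equations $\latt{\alpha^\vee,z}=a\tau+b$ with $\alpha$ in a finite set and $(a,b)$ in a lattice. For $\operatorname{Im}\tau\geq1$, those with $(a,b)\neq0$ avoid a fixed ball around $z=0$. Let $p(z)$ be the product of the equations of the other $N$ mirrors. For large $\operatorname{Im}\tau$, the function $q^{-n(F)}F/p$ has no zeros in this ball. By Hurwitz's theorem neither has its non-zero limit $f/p$.
\end{proof}

\section{The criterion for freeness}\label{sec:criterion}
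Let $\Av$ denote the average over $\gamma\in\Gamma\backslash\SL_2(\ZZ)$. Let $D\neq0$ be a modular form of weight $k\in\frac12\ZZ$ on $\Gamma$ with a multiplier of finite order. The valence formula says that
\begin{equation}\label{eq:valence}
k\geq12\Av n(D|_k\gamma),\quad\text{with equality if and only if $D$ has no zeros in $\HH$.}
\end{equation}
For $t\geq1$, let $\nu_t(K)$ be the sum of the degrees in $z$ of a homogeneous basis of $\gr U_t(K)$, and put
$$
\delta_t(K)=12\Av o_t(K^\gamma)-\frac{l\,r_t}{2}.
$$
Neither number depends on $\Gamma$. The next proposition produces Jacobi forms from an equality between them.

\begin{proposition}\label{prop:lift}
We have $\nu_t(K)\geq\delta_t(K)$, and the following are equivalent.
\begin{enumerate}
\item[(a)] $\nu_t(K)=\delta_t(K)$.
\item[(b)] Every non-zero homogeneous element of $\gr U_t(K)$ is the initial term of a sharp form on $\Gamma\ltimes K$.
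\item[(c)] The spaces $\gr\cA_{\tau,t}$ and $\gr U_t(K^\gamma)$, for $\tau\in\HH$ and $\gamma\in\SL_2(\ZZ)$, all coincide.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p_1,\dots,p_{r_t}$ be any homogeneous basis of $\gr U_t(K)$, with degrees $d_a$. Choose linear functionals $\partial_a$ on Taylor series such that $\partial_a$ depends only on the part of degree $d_a$ and $(\partial_ap_b)$ is the identity matrix. By triangularity, the $\partial_a$ are linearly independent on every space $A$ with $\gr A=\gr U_t(K)$.

For an adapted basis $\theta^\gamma_b$ of $\Theta_t(K^\gamma)$, we form the matrix
$$
M^\gamma(\tau)=\left(q^{-n(\theta_b^\gamma)}\,\partial_a(\theta_b^\gamma)^\natural\right)_{a,b}.
$$
It has a limit $M^\gamma(\infty)$. Since $\natural$ preserves initial terms, $M^1(\infty)$ is invertible. The function $D=q^{o_t(K)}\det M^1$ is therefore a non-zero modular form of weight $\nu_t+lr_t/2$ on $\Gamma$ with a multiplier of finite order. Moreover $D|\gamma$ is a non-zero constant times $q^{o_t(K^\gamma)}\det M^\gamma$. By \eqref{eq:valence} we get $\nu_t\geq\delta_t$. Equality holds if and only if $M^\gamma(\tau)$ is invertible for all $\gamma$ and all $\tau\in\HH\cup\{\infty\}$. In particular (c) implies (a).

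Assume (a). For each $\gamma$ and $a$ there is then a unique $K^\gamma$-invariant holomorphic function $\psi_a^\gamma$ of index $t$ such that $\partial_b(\psi_a^\gamma)^\natural$ is $1$ for $b=a$ and $0$ otherwise. It is
$$
\psi_a^\gamma=\sum_b\left((M^\gamma)^{-1}\right)_{ba}\,q^{-n(\theta_b^\gamma)}\theta_b^\gamma,
$$
and it converges as $\operatorname{Im}\tau\to\infty$. By uniqueness $\psi^1_a|_{-d_a}\gamma=\psi_a^\gamma$, and this equals $\psi_a^1$ for $\gamma\in\Gamma$. Thus $\psi^1_a$ is a weak Jacobi form of weight $-d_a$. It is sharp by \eqref{eq:order}, because $\partial_a(\psi_a^1)^\natural=1$. Its initial term lies in $\gr U_t(K)$ by Lemma \ref{lem:basic}, and so equals $p_a$. This proves (b).

Finally, (b) shows that every space in (c) contains $\gr U_t(K)$. They all have dimension $r_t$, so (c) follows.
\end{proof}

\begin{theorem}\label{th:criterion}
For a Jacobi group $\Gamma\ltimes K$ the following are equivalent.
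\begin{enumerate}
\item The algebra $J^{\w}_{*,*}(\Gamma,K)$ is free.
\item There are $l+1$ weak Jacobi forms whose Jacobian vanishes exactly on the mirrors of $K$, with multiplicity one, and has a non-zero $q^0$-term at every $\gamma$.
\item There are finitely many sharp forms of positive indices $m_j$ with algebraically independent initial terms, such that $\sum_tr_tX^t=\prod_j(1-X^{m_j})^{-1}$.
\item The algebra $\gr U(K)$ is a polynomial algebra on finitely many bihomogeneous generators, and $\nu_t(K)=\delta_t(K)$ whenever $t$ is the index of a generator.
\end{enumerate}
If these conditions hold, then $K$ is an irreducible reflection group, and the forms in (2) or (3) are free generators. If the generators in (4) have degrees $d_j$ and indices $m_j$, then $J^{\w}_{*,*}(\Gamma,K)$ has free generators of weights $-d_j$ and indices $m_j$.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2),(3)$. Let $\phi_j$ be free generators, of weights $k_j$ and indices $m_j>0$.

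We first fix $\tau$. The monomials of index $t$ in the $\phi_j$ are linearly independent over the meromorphic functions on $\HH$. Otherwise take a shortest relation, with one coefficient equal to $1$. Its coefficients transform as modular forms by uniqueness, and they are meromorphic at the cusps by Cramer's rule. Clearing denominators gives a relation over $M_*(\Gamma)$, which is impossible. So there are at most $r_t$ such monomials. By Lemma \ref{lem:basic}(2) they restrict to a basis of $\cA_{\tau,t}$ for every $\tau$. This gives the series in (3). By Proposition \ref{prop:fixed}, $K$ is an irreducible reflection group, there are $l+1$ generators, and their Jacobian $J$ has the required zeros for every $\tau$.

We next show that the $q^0$-terms $f_j$ at any $\gamma$ are algebraically independent. If not, then $F(f_0^2,\dots,f_l^2)=0$ for a non-zero polynomial $F$ which is homogeneous for the index. The $\phi_j^2$ have even weights. Multiplying the coefficients of $F$ by monomials in $E_4$ and $E_6$, we obtain a polynomial $\widetilde F$ such that $\psi=\widetilde F(\phi_0^2,\dots,\phi_l^2)$ is a weak Jacobi form whose $q^0$-term at $\gamma$ is zero. Let $h$ be a modular form on $\Gamma$ which is non-zero at the cusp $\gamma\infty$ and vanishes at all other cusps. For large $n$, the form $(h\psi)^n/\Delta$ is weak. But some coefficient of $h^n\widetilde F^n/\Delta$ has a pole at $\gamma\infty$, contradicting (1). The $f_j$ are Laurent polynomials in suitable exponentials, so their Jacobian is non-zero. This proves (2).

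The initial term of $J$ is $c(\tau)w^{\sum m_j}$ times a product of $N$ linear forms. Here $c$ is a modular form of weight $N+l+\sum k_j$ with no zeros in $\HH$. By Lemma \ref{lem:Hurwitz} applied to $J|\gamma$, it has no zeros at the cusps either. Hence its weight is $0$. Expanding the determinant and using \eqref{eq:order}, we find
$$
N=\nu(J)\geq\sum_j\nu(\phi_j)-l\geq-\sum_jk_j-l=N.
$$
So every $\phi_j$ is sharp, and the Jacobian of the initial terms is non-zero. This proves (3).

$(2)\Rightarrow(1)$. This is the argument of \cite{Wan20}. The given forms $\phi_j$ are algebraically independent and have positive indices $m_j$, since their Jacobian $J$ is non-zero. Let $\varphi$ be a weak Jacobi form of index $t>0$, and let $J_j$ be the Jacobian with $\phi_j$ replaced by $\varphi$. Cramer's rule gives $t\varphi=\sum_jm_j\phi_jJ_j/J$. By (2), each $J_j/J$ is a weak Jacobi form of index $t-m_j$. We conclude by induction on $t$.

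$(3)\Rightarrow(1),(4)$. There are $r_t$ monomials of index $t$ in the given forms. They are sharp and have linearly independent initial terms. So they restrict to a basis of every $\cA_{\tau,t}$, and their $q^0$-terms at $\gamma$ form a basis of $U_t(K^\gamma)$. A weak Jacobi form of index $t$ is therefore a unique combination of them, with coefficients which are holomorphic on $\HH$, modular, and bounded at the cusps. This is (1). We also see that the initial terms generate $\gr U(K)$ and that Proposition \ref{prop:lift}(c) holds for all $t$. This is (4).

$(4)\Rightarrow(3)$. By Proposition \ref{prop:lift}, the generators of $\gr U(K)$ are initial terms of sharp forms. Since $\dim\gr U_t(K)=r_t$, these forms satisfy (3). The statement on the weights follows as well.
\end{proof}

Condition (4) does not involve $\Gamma$. When it holds, we say that $K$ \emph{has a free algebra}.

\section{The Chevalley theorem for Jacobi groups}\label{sec:Chevalley}
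In this section we prove the following theorem.

\begin{theorem}\label{th:Chevalley}
A crystallographic group $K$ has a translate with a free algebra if and only if it is an irreducible reflection group. In that case let $m_0,\dots,m_l$ be the indices of the generators of $\cA_\tau$, and let $m$ be the largest. Then there is a torsion point $P$ such that, for every $\Gamma$ normalizing $K^P$, the algebra $J^{\w}_{*,*}(\Gamma,K^P)$ is freely generated by forms of indices $m_0,\dots,m_l$. One generator of index $m$ has weight $0$, and the other $l$ generators have weight $-1$.
\end{theorem}

We first describe $U(K)$ for an irreducible reflection group $K$, as in the theory of affine root systems \cite{KP84}. Send $T(x,y,\kappa)g$ to the affine map $u\mapsto gu+x$ of $V_\RR$. The image of $K$ is an irreducible affine Weyl group $W_a$. The kernel $Y$ consists of maps $T(0,y,\kappa)$, and we view it as a lattice in $V\oplus\QQ$. Fix a closed alcove of $W_a$ containing $0$.

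The reflections in its $l+1$ walls lift to reflections $\sigma_0,\dots,\sigma_l\in K$. Indeed, the liftable reflections are stable under conjugation and generate $W_a$, and each class of reflections in a Coxeter group is detected by a sign character. Non-parallel mirrors meet, and a map $T(x,y,\kappa)$ with a fixed point is trivial. So the $\sigma_i$ satisfy the Coxeter relations, and $K=Y\rtimes W_a$.

Let $a_i$ generate the infinite cyclic group $\{a\in Y:\sigma_i(a)=-a\}$. The span $Y'$ of the $a_i$ is stable under $W_a$. Every reflection of $K$ has the form $a\sigma$, with $\sigma\in W_a$ a reflection and $\sigma(a)=-a$. It therefore lies in $Y'\rtimes W_a$. Hence $Y'=Y$, and $a_0,\dots,a_l$ is a basis of $Y$.

A pair $(\ell,t)$ defines the linear form $(y,\kappa)\mapsto\latt{\ell,y}+t\kappa$, and $\chi_{\ell,t}$ is $Y$-invariant exactly when this form is integral on $Y$. By \eqref{eq:chi}, $W_a$ permutes the $\chi_{\ell,t}$ up to constants through its action on the points $-\ell/t$. The form vanishes on $a_i$ exactly when $-\ell/t$ lies on the $i$-th wall. We choose the signs of the $a_i$ so that the alcove corresponds to non-negative values, and we let $(\ell_j,m_j)$ be the dual basis. Then the points $-\ell_j/m_j$ are the vertices of the alcove, the $m_j$ are positive integers, and
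\begin{equation}\label{eq:center}
(0,1)=\sum_jm_ja_j\quad\text{in }Y.
\end{equation}

\begin{lemma}\label{lem:U}
Let $K$ be an irreducible reflection group, and let $W_0$ be the stabilizer of $0$ in $W_a$.
\begin{enumerate}
\item The $W_a$-orbit sums of the $\chi_{\ell,t}$, with $(\ell,t)=\sum n_j(\ell_j,m_j)$ and $n_j\in\ZZ_{\geq0}$, form an adapted basis of $\Theta_t(K)$. Such a sum has $q$-order $\latt{\ell,\ell}/2t$, and its leading coefficient has support $W_0\ell$. In particular the $m_j$ are the indices of the generators of $\cA_\tau$.
\item The leading coefficients $f_j$ belonging to $(\ell_j,m_j)$ freely generate $U(K)$, and $\nu(J(f_0,\dots,f_l))=N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The alcove is a fundamental domain. The stabilizer of a point $-\ell/t$ in it is generated by some of the $\sigma_i$. These have fixed points and $\chi_{\ell,t}$ has no zeros, so they fix $\chi_{\ell,t}$. Hence the orbit sums form a basis. The points of the orbit nearest to $0$ are those in the closed alcoves containing $0$, because any other point is strictly separated from $0$ by a reflecting hyperplane. This gives the order and the support.

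(2) Let $\rho$ be an interior point of the alcove. On $W_0\ell_j$ the function $\latt{\cdot,\rho}$ attains its minimum only at $\ell_j$. So distinct monomials in the $f_j$ have distinct extremal terms. The $f_j$ are thus algebraically independent, and they generate $U(K)$ by (1). For each $\tau$, the corresponding $l+1$ orbit sums are polynomials in free generators of $\cA_\tau$ having the same indices. Their Jacobian is thus a constant multiple of that of the generators. Its leading coefficient is $J(f_0,\dots,f_l)\neq0$, and Lemma \ref{lem:Hurwitz} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Chevalley}]
The necessity is part of Theorem \ref{th:criterion}. Let $K$ be an irreducible reflection group.

\emph{Step 1.} We find a translate with $N=0$ which contains an element $T(0,0,1/m)g$. Put $I=\{i:m_i<m\}$. This is a proper subset of $\{0,\dots,l\}$, so the walls indexed by $I$ have independent normals. After a translation by some $x\tau$, the point $0$ lies on exactly these walls of the alcove. After a further translation by some $y\in V$, the mirrors of the $\sigma_i$, $i\in I$, contain $z=0$. These $\sigma_i$ are then linear and generate $W_0$, and $a_i=(\alpha_i,0)$ for $i\in I$.

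Put $Q=\sum_{i\in I}\ZZ\alpha_i$ and $\xi=\sum_{i\in I}(m_i/m)\alpha_i$. By \eqref{eq:center},
$$
(-\xi,1/m)=\sum_{j\notin I}a_j\in Y.
$$
Applying $\sigma_i-1$ shows that $\xi-\sigma_i\xi\in\ZZ\alpha_i$ for $i\in I$. So the translation by $\xi$ normalizes the affine Weyl group $Q\rtimes W_0$ of $Q\otimes\RR$, and it permutes the alcoves of this group. Let $v$ be the barycenter of one of them, with $v=0$ if $I$ is empty. There are $y\in Q$ and $g\in W_0$ with $gv+y=v+\xi$. The element $T(0,y-\xi,1/m)g\in K$ then maps $(v,\omega)$ to $(v,\omega+1/m)$.

A reflection of $K$ whose mirror contains $z=v$ has the form $a\sigma$ with $\sigma\in W_0$ and $\sigma(a)=-a$. It would lie in $Q\rtimes W_0$, in which $v$ has trivial stabilizer. So there is no such reflection, and $K^v$ is as required. We replace $K$ by $K^v$.

\emph{Step 2.} The element $T(0,0,1/m)g$ commutes with $\SL_2(\ZZ)$, so it lies in every $K^\gamma$. Let $A$ be any of the algebras $\cA_\tau$ or $U(K^\gamma)$. By Proposition \ref{prop:fixed} and Lemma \ref{lem:U}, $A$ has free generators of indices $m_j$ whose Jacobian does not vanish at $z=0$. A generator $f$ of index $t$ satisfies
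$$
f(gz,\omega)=\e(-t/m)f(z,\omega).
$$
So it vanishes at $z=0$ if $t<m$. Because of the Jacobian, some generator of index $m$ does not vanish there. After a linear change we may assume that all the others do. Their linear terms then form a basis of $V_\CC^*$.

For $1\leq t\leq m$, let $V^*_t\subset V_\CC^*$ be the space of linear forms $p$ with $p(gz)=\e(-t/m)p(z)$. These $m$ eigenvalues are distinct, so the linear terms of index $t$ form a basis of $V_t^*$. The initial terms of the generators are algebraically independent, and hence generate $\gr A$. Thus
$$
\gr A=\CC\left[w^m,\ V_1^*w,\ V_2^*w^2,\ \dots,\ V_m^*w^m\right].
$$
This polynomial algebra does not depend on $A$. By Proposition \ref{prop:lift}, $\nu_t=\delta_t$ for all $t$. Theorem \ref{th:criterion} now gives the freeness and the weights.
\end{proof}

\begin{remark}
For any irreducible reflection group, Lemma \ref{lem:U} makes condition (4) a finite computation. The algebra $\gr U(K)$ is polynomial exactly when it contains algebraically independent bihomogeneous elements of indices $m_0,\dots,m_l$. So only the explicit spaces $U_t(K)$ and numbers $o_t(K^\gamma)$ with $t\leq m$ are involved.
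\end{remark}

\section{Centered Jacobi groups}\label{sec:centered}
We call $K$ \emph{centered} if for every $g\in G$ it contains an element $T(0,0,\kappa)g$. This is the classical setting, extended to all period lattices and characters.

Two crystallographic groups are \emph{equivalent} if they are related by a sequence of isometries, conjugations by $\SL_2(\ZZ)$, and substitutions $\tau'=\lambda\tau$ with $\lambda\in\QQ_{>0}$, where in the last case the form is multiplied by $\lambda$. These operations preserve $r_t$. They take sharp forms to sharp forms, for a suitable $\Gamma$, since every matrix in $\GL_2^+(\QQ)$ is the product of an element of $\SL_2(\ZZ)$ and an upper triangular matrix. So they preserve freeness, by Theorem \ref{th:criterion}(3).

Put $\Lambda_0=\ZZ\tau+\ZZ$. We need three kinds of centered reflection groups.
\begin{itemize}
\item[(a)] Let $R$ be a reduced irreducible root system, scaled so that its shortest roots have norm $2$, and let $L_R$ be its root lattice. Put $K(R)=W(R)\ltimes H(L_R)$. The mirrors are $\latt{\alpha^\vee,z}\in\Lambda_0$, $\alpha\in R$.
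\item[(b)] Let $(R,L,p)$ be $(F_4,D_4,2)$ or $(G_2,A_2,3)$. Let $K'(R)$ be generated by $K(R)$ and the $T(0,y,0)$ with $y\in L^*$. The mirrors are $\latt{\alpha^\vee,z}\in\Lambda_0$ for short $\alpha$, and $\latt{\alpha^\vee,z}\in\ZZ\tau+\frac1p\ZZ$ for long $\alpha$.
\item[(c)] Let $V=\QQ^l$ with the standard form, and let $S\subset\frac12\Lambda_0/\Lambda_0$ be one of the sets in Table \ref{tab:new}. Let $K_l(S)$ be generated by the reflections with mirrors $z_i\pm z_j\in\Lambda_0$ ($i\neq j$) and $z_i\in S+\Lambda_0$.
\end{itemize}

In each case the reflections generate $T(0,0,1)$. If there is a root $\alpha$ of norm $2$ with mirrors $\latt{\alpha,z}\in\Lambda_0$, this follows from $T(\alpha,0,0)T(0,\alpha,0)=T(\alpha,\alpha,1)$. For $K_1(S)$ we take the commutator of translations by $1$ and $\tau$. It follows that the groups in (a) and (b) are generated by their reflections. The group $K_l(S)$ contains no smaller $T(0,0,\kappa)$, since it has an invariant of index $1$, as we see below.

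\begin{table}[ht]
\caption{Weights and indices of the generators for $K_l(S)$}\label{tab:new}
\renewcommand\arraystretch{1.3}
\[
\begin{array}{c|c|c}
S&l&(\text{weight},\text{index})\\ \hline
S_1=\{0,\frac12\}&l\geq2&(0,1),\ (-2,1),\ (-2j,2):2\leq j\leq l\\ \hline
S_2=\{0,\frac\tau2,\frac{\tau+1}2\}&l\geq1&(0,1),\ (-2j,2):1\leq j\leq l\\ \hline
S_3=\{\frac12,\frac\tau2,\frac{\tau+1}2\}&l\geq1&(-l,1),\ (-2j,2):0\leq j\leq l-1
\end{array}
\]
\end{table}

\begin{theorem}\label{th:centered}
A centered crystallographic group has a free algebra if and only if it is equivalent to $K(R)$ with $R\neq E_8$, or to one of $K_l(S_1)$, $K_l(S_2)$, $K_l(S_3)$. The generators for the last three series are given in Table \ref{tab:new}. Up to equivalence, the only other centered irreducible reflection groups are $K(E_8)$, $K'(F_4)$ and $K'(G_2)$.
\end{theorem}

\begin{proof}
By Theorem \ref{th:criterion} we need only consider irreducible reflection groups. Such a group is determined by its mirrors, since the scale of the form is fixed by our normalization of $\kappa$.

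\emph{Step 1.} We list the irreducible reflection groups up to translation and equivalence. This is essentially the classification of elliptic root systems \cite{Sai85,AABGP97}. Lift the simple reflections of the Weyl group $G$ to reflections of $K$. Their mirrors meet in a torsion point, so after a translation $G\subset K$. Choose a reduced root system $R\subset V$ with Weyl group $G$. Let $\Sigma_\alpha$ be the set of $s\in\QQ\tau+\QQ$ for which $\latt{\alpha^\vee,z}=s$ is a mirror. It lies between two lattices of rank two and depends only on the length of $\alpha$. Reflecting one mirror in another gives
$$
\Sigma_\beta\pm\latt{\beta^\vee,\alpha}\Sigma_\alpha\subset\Sigma_\beta.
$$
So $\Sigma_\alpha$ is a lattice if $\alpha$ lies in a subsystem $A_2$. If there are two root lengths, with ratio of norms $p$, then
$$
\Sigma_{\rm long}+\Sigma_{\rm short}\subset\Sigma_{\rm long},\qquad\Sigma_{\rm short}+p\Sigma_{\rm long}\subset\Sigma_{\rm short}.
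$$
Equivalences and rescalings of $R$ act on all the $\Sigma_\alpha$ through $\GL_2^+(\QQ)$.

If $R$ is simply laced and $l\geq2$, we obtain $K(R)$. For $F_4$ and $G_2$, the index of $\Sigma_{\rm short}$ in $\Sigma_{\rm long}$ is $1$, $p$ or $p^2$. The index $p$ gives $K'(R)$. The other two give $K(R)$, after passing to the dual root system in the last case.

In the remaining cases we take $R=\{\pm\varepsilon_i\pm\varepsilon_j,\pm2\varepsilon_i\}$. For $l\geq3$ the set $\Sigma_{\rm short}$ is a lattice. For $l=2$, one of the two indices in the chain of spans $2\ZZ\Sigma_{\rm long}\subset\ZZ\Sigma_{\rm short}\subset\ZZ\Sigma_{\rm long}$ is at most $2$. So one of the two sets is a lattice, and by duality we may assume that it is $\Sigma_{\rm short}$. We normalize $\Sigma_{\rm short}=\Lambda_0$. For $l=1$ we normalize the span of $\Sigma_{2\varepsilon_1}$ to be $\frac12\Lambda_0$. In all cases $\Sigma_{2\varepsilon_i}=S+\Lambda_0$ with $0\in S\subset\frac12\Lambda_0/\Lambda_0$, and $|S|\geq3$ if $l=1$. Up to $\SL_2(\ZZ)$, the cases $|S|=1,2,3,4$ give $K(C_l)$, $K_l(S_1)$, $K_l(S_2)$, $K(B_l)$, where $C_2=B_2$ and $B_1=A_1$.

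\emph{Step 2.} Let $K$ be a group from Step 1. Its period lattice $\Lambda$ is spanned by the sets $\Sigma_\alpha\alpha$. If $K^P$ is centered, then $\latt{\alpha^\vee,P}\alpha\in\Lambda$ for every $\alpha$. For $K(R)$, $K'(R)$ and $K_l(S_1)$, the lattice $\Lambda$ is $L_R\tau+L_R$, $L\tau+L^*$ and $D_l\tau+\ZZ^l$ respectively. In these cases $\{s:s\alpha\in\Lambda\}=\Sigma_\alpha$. So the translation by $P$ preserves the mirrors, and $K^P=K$. For $K_l(S_2)$ we have $\Lambda=\Lambda_0^l$. Then $P_i\pm P_j\in\Lambda_0$ and $2P_i\in\Lambda_0$, so the translation replaces $S_2$ by a three-element subset of $\frac12\Lambda_0/\Lambda_0$. Up to $\SL_2(\ZZ)$ this is $S_2$ or $S_3$. Thus (a), (b) and (c) exhaust the centered irreducible reflection groups.

\emph{Step 3.} For $K(E_8)$, $K'(F_4)$ and $K'(G_2)$, the space $\Theta_1$ is spanned by the theta series $\theta_L=\sum_{\ell\in L}\chi_{\ell,1}$ of $L=E_8$, $D_4$, $A_2$. If the algebra were free, there would be a sharp form $h(\tau)\theta_L$ with $h$ holomorphic. Then $h(\tau)\theta_L(\tau,0,0)$ would be a non-zero constant. But the modular form $\theta_L(\tau,0,0)$ has positive weight and vanishes at no cusp, so it has a zero in $\HH$. Hence these three algebras are not free.

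\emph{Step 4.} The groups $K(R)$ with $R\neq E_8$ have free algebras by \cite[Theorem 3.6]{Wir92}. It remains to treat $K_l(S)$, and we may take $\Gamma=\Gamma(2)$. For $s\in\frac12\Lambda_0/\Lambda_0$, let $\vartheta_s$ be the Jacobi theta function with zeros at $s+\Lambda_0$. Put
$$
\rho_0=w\prod_i\frac{\vartheta_0(\tau,z_i)}{\eta^3(\tau)},\qquad\rho_s=w\prod_i\frac{\vartheta_s(\tau,z_i)}{\vartheta_s(\tau,0)}\quad(s\neq0).
$$
These functions have weights $-l$ and $0$ on $\Gamma(2)$, and they are weak with non-zero $q^0$-terms at all cusps. Each generating reflection multiplies $\rho_s$ by a constant, which is $1$ unless $\rho_s$ vanishes on the mirror. So $\rho_s$ is a sharp form for $K_l(S)$ when $s\notin S$. With the forms $\phi_{0,1}$ and $\phi_{-2,1}$ of \cite{EZ85}, define
$$
\sum_{j=0}^l\beta_jX^j=w^2\prod_i\left(\phi_{0,1}(\tau,z_i)+X\phi_{-2,1}(\tau,z_i)\right).
$$
Then $\beta_j$ is a sharp form of weight $-2j$ for every $K_l(S)$. Up to a constant, its initial term is $w^2$ times the $j$-th elementary symmetric function of the $z_i^2$. Finally put
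$$
\rho'=\left(\rho_{(\tau+1)/2}-\rho_{\tau/2}\right)/\vartheta_{1/2}(\tau,0)^4.
$$
The denominator has weight $2$ on $\Gamma(2)$ and vanishes only at the cusp $\infty$, where it begins with $16q^{1/2}$. The numerator begins with $2q^{1/2}w\sum_i(\e(z_i)-2+\e(-z_i))$. So $\rho'$ is a sharp form of weight $-2$ for $K_l(S_1)$, with initial term a multiple of $w\sum z_i^2$.

For $S_1$, $S_2$, $S_3$ we take respectively
$$
\rho_{\tau/2},\rho',\beta_2,\dots,\beta_l;\qquad\rho_{1/2},\beta_1,\dots,\beta_l;\qquad\rho_0,\beta_0,\dots,\beta_{l-1}.
$$
In each case the initial terms are algebraically independent, and the indices add up to $2l-2+|S|$. This is also the index of
$$
\Phi=w^{2l-2}\prod_{s\in S}\rho_s\cdot\prod_{i<j}\frac{\vartheta_0(\tau,z_i+z_j)\,\vartheta_0(\tau,z_i-z_j)}{\eta^6(\tau)},
$$
whose zeros are simple and lie on mirrors. The quotient of the Jacobian by $\Phi$ is therefore holomorphic and periodic, hence independent of $z$. Comparing initial terms shows that it is a non-zero constant. Thus Theorem \ref{th:criterion}(2) holds.
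\end{proof}

\begin{remark}\label{rem:fixed}
This proof does not use the sufficiency in Proposition \ref{prop:fixed}, and it reduces that statement to classical cases. By Step 1 only the groups above need to be considered. When the algebra is free, $\cA_\tau$ is polynomial by the proof of Theorem \ref{th:criterion}. The case $E_8$ is covered by \cite{Loo76,BS06}. For $K'(R)$ one applies Chevalley's theorem to the finite reflection groups $K'(F_4)/K(D_4)$ and $K'(G_2)/K(A_2)$, acting on the polynomial algebras $\cA_\tau$ of $K(D_4)$ and $K(A_2)$.
\end{remark}

\section{Weyl invariant \texorpdfstring{$E_8$}{E8} Jacobi forms of level two}\label{sec:E8}
Let $K=K(E_8)$. Let $\varpi_1,\dots,\varpi_8$ be the fundamental weights, numbered as in \cite{Bou68}, and put $\varpi_0=0$. The standard alcove has vertices $\varpi_j/m_j$, with $m_j$ as in Table \ref{tab:E8}. Let $v=\varpi_1/2$, so that $\latt{v,v}=1$. All vectors of norm $4$ in $E_8$ are Weyl conjugate to $2v$.

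For $\gamma\in\Gamma_0(2)$, formula \eqref{eq:law} gives $\gamma^{-1}T(0,v,0)\gamma\in H(E_8)T(0,v,0)$. Hence $\Gamma_0(2)$ normalizes $K^v$, and $J^{\w}_{*,*}(\Gamma_0(2),K^v)$ is identified with the algebra in the next theorem.

\begin{theorem}\label{th:E8}
Consider the holomorphic $W(E_8)$-invariant functions $\varphi(\tau,z)$ which transform as Jacobi forms of integral weight and index for $E_8$ on $\Gamma_0(2)$, and for which $\varphi(\tau,z+v)$ is weak at both cusps. They span a free algebra over $M_*(\Gamma_0(2))$. The weights and indices of the nine generators are
$$
(0,1),\ (-2,2),\ (-4,2),\ (-6,3),\ (-8,3),\ (-8,4),\ (-10,4),\ (-12,5),\ (-14,6).
$$
\end{theorem}

\begin{table}[ht]
\caption{Data for $E_8$}\label{tab:E8}
\renewcommand\arraystretch{1.2}
\[
\begin{array}{c|ccccccccc}
j&0&1&2&3&4&5&6&7&8\\ \hline
m_j&1&2&3&4&6&5&4&3&2\\
\latt{\varpi_j,\varpi_1}&0&4&5&7&10&8&6&4&2\\
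\latt{\varpi_j,\varpi_4}&0&10&15&20&30&24&18&12&6\\ \hline
d_j&0&2&8&10&14&12&8&6&4\\
b_j&0&3&8&9&14&12&9&6&3
\end{array}
\]
\end{table}

\begin{proof}
The group $K^v$ is conjugate to $K^{v\tau}$ under $\SL_2(\ZZ)$. We verify Theorem \ref{th:criterion}(4) for the latter. We write $U=U(K^{v\tau})$ and omit the powers of $w$.

\emph{Step 1: generators of $U$.} The stabilizer of $v$ in the affine Weyl group is $W(D_8)$, so $N=56$. Its diagram is the chain $0,8,7,6,5,4$ with the nodes $2$ and $3$ attached to $4$. In standard coordinates for $D_8$ put
$$
x_i=\e(z_i)+\e(-z_i),\qquad F_\pm=\prod_{i=1}^8\left(\e(z_i/2)\pm\e(-z_i/2)\right),\qquad\Pi(s)=\prod_{i=1}^8(s+x_i)=\sum_{k=0}^8e_ks^{8-k}.
$$
The vector $\varpi_j-m_jv$ is zero for $j=1$. For $j\neq1$ it is the fundamental weight of $D_8$ at the node $j$. By Lemma \ref{lem:U} and \eqref{eq:chi}, $U$ is generated by the orbit sums of these vectors. After changing the sign of $z_8$ if necessary, these are, up to constants,
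$$
1\in U_2,\qquad e_k\in U_k\ (1\leq k\leq6),\qquad F_+-F_-\in U_3,\qquad F_++F_-\in U_4.
$$
Define $A(s)=s^4+A_1s^3+\dots+A_4$ by the conditions $\deg(\Pi-A^2)\leq5$ and $A(\pm2)=F_\pm$. Explicitly,
$$
2A_1=e_1,\quad 2A_2=e_2-A_1^2,\quad 4A_3=F_+-F_--16A_1,\quad 2A_4=F_++F_--32-8A_2.
$$
So $A_k\in U_k$. Since $\Pi(\pm2)=F_\pm^2$, we can write
\begin{equation}\label{eq:C}
\Pi(s)=A(s)^2+(s^2-4)C(s),\qquad C(s)=\sum_{k=3}^6C_ks^{6-k},
\end{equation}
and comparing coefficients gives $C_k\in U_k$. Put $\mu=e_1/8$ and $y=s+\mu$, and expand
$$
A=y^4+a_2y^2+a_3y+a_4,\qquad C=c_3y^3+c_4y^2+c_5y+c_6.
$$
All these steps can be reversed. Hence $U$ is freely generated by
\begin{equation}\label{eq:gens}
\mu\in U_1,\qquad\mu^2-4\in U_2,\qquad a_k\in U_k\ (2\leq k\leq4),\qquad c_k\in U_k\ (3\leq k\leq6).
\end{equation}

\emph{Step 2: their orders.} Extend $\nu$ to a valuation on $\CC[[z]][y]$ by giving $y$ degree $2$. Then $\Pi=\prod(y+x_i-\mu)$ has order at least $16$. Let $B$ be the monic quartic with $\deg(\Pi-B^2)\leq3$. Solving for its coefficients shows that $\nu(B)\geq8$. So $\nu(\Pi-B^2)\geq16$, and all four coefficients of $\Pi-B^2$ have order at least $10$.

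At $s=2$, both $F_+$ and $B$ take the value $256$ at $z=0$. Hence $F_+-B|_{s=2}$ has order at least $10$. At $s=-2$ we have $y=\mu-2$, which has order $2$. Hence $B|_{s=-2}$ has order at least $8$, and so has $F_-$. The polynomial $A-B$ has degree at most one, and we have shown that its values at $s=\pm2$ have order at least $8$. Therefore $\nu(A)\geq8$. As $\nu(s^2-4)=2$, equation \eqref{eq:C} gives $\nu(C)\geq14$. Thus
$$
\nu(\mu)=0,\qquad\nu(\mu^2-4)=2,\qquad\nu(a_k)\geq2k,\qquad\nu(c_k)\geq2k+2.
$$
These nine bounds add up to $64$. By Lemma \ref{lem:U}, the Jacobian of the generators \eqref{eq:gens} has order $56=64-8$. So all bounds are attained, and the initial terms are algebraically independent. It follows that $\gr U$ is a polynomial algebra, with generators of the degrees $d_j$ and indices $m_j$ in Table \ref{tab:E8}. In particular
\begin{equation}\label{eq:nu}
\nu_t(K^{v\tau})=\sum_n\sum_jn_jd_j,
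\end{equation}
where $n$ runs over the vectors in $\ZZ_{\geq0}^9$ with $\sum n_jm_j=t$.

\emph{Step 3: the numbers $\delta_t$.} Let $P$ be a torsion point, and let $u$ be the point of the standard alcove equivalent to its coefficient of $\tau$. Put $\lambda_n=\sum n_j\varpi_j$. By Lemma \ref{lem:U},
\begin{equation}\label{eq:o}
o_t(K^P)=\sum_n\frac{\latt{\lambda_n-tu,\lambda_n-tu}}{2t}=o_t(K)+\sum_n\sum_jn_j\left(\frac{m_j}2\latt{u,u}-\latt{\varpi_j,u}\right).
\end{equation}
Each $(K^P)^\gamma$ is again a translate of $K$. For $P=v\tau$, we get $u=v$ for the two thirds of the cosets $\gamma$ with $a$ odd, and $u=0$ for the others.

We compare this with the point $P'$ constructed in Theorem \ref{th:Chevalley}. For every $\gamma$, the generators $f_j$ of $U((K^{P'})^\gamma)$ with $j\neq4$ have index less than $6$, so they vanish at $z=0$. If $u$ were not on the $j$-th wall, then $W_0$ would fix the $j$-th vertex and $f_j$ would be a single exponential. So $u=\varpi_4/6$ for every $\gamma$, and $\latt{u,u}=5/6$. Moreover, the proof of Theorem \ref{th:Chevalley} gives
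$$
\delta_t(K^{P'})=\nu_t(K^{P'})=\sum_n\sum_jn_jd'_j,
$$
where $d_4'=0$ and $d'_j=1$ otherwise. Using \eqref{eq:o} for both points, we obtain
$$
\delta_t(K^{v\tau})=\sum_n\sum_jn_jb_j,\qquad b_j=d_j'+\left(4m_j-4\latt{\varpi_j,\varpi_1}\right)-\left(5m_j-2\latt{\varpi_j,\varpi_4}\right).
$$
The $b_j$ are listed in Table \ref{tab:E8}. For given $t$, the sum $\sum_nn_j$ depends only on $m_j$. Summing either $b_j$ or $d_j$ over the nodes with $m_j=1,2,\dots,6$ gives $0,6,14,18,12,14$. By \eqref{eq:nu} we conclude that $\delta_t(K^{v\tau})=\nu_t(K^{v\tau})$ for all $t$. The theorem now follows from Theorem \ref{th:criterion}.
\end{proof}

Theorem \ref{th:criterion} decides freeness for any given translate, but we have not listed all translates with a free algebra. There can be infinitely many. For $A_l$ and $B_l$ we have $m=1$, and Step 2 in the proof of Theorem \ref{th:Chevalley} applies to every torsion point outside the mirrors. We close with two questions.
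\begin{enumerate}
\item For which torsion points $P$ does $K(E_8)^P$ have a free algebra?
\item Can the generators in Theorem \ref{th:E8} be chosen as the coefficients of an equation for a family of rational elliptic surfaces?
\end{enumerate}

\end{document}
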